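# Fermi liquids in one dimension: exact constraints at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Contents**

I. Introduction
II. Fermi liquids in one dimension
III. The quasiparticle gas
IV. Physical properties
V. Exactly solvable models
VI. Conclusion and outlook

## I. Introduction

Repulsive fermions in one dimension are generally believed to have no Landau quasiparticles. The standard argument is given in Schulz's lectures [1]. One replaces the system by the solvable Luttinger model [2], extracts the parameter $K$ from the energy spectrum, and finds that the pole of the Green function disappears for $K\neq1$. At strong coupling the first step is an assumption. For the Hubbard model it is supported by the absence of singularities in the exact solution [1] or by conformal invariance [3].

A natural question is how much can be proved without this assumption. Constructive renormalization gives the anomalous exponents, but only for sufficiently weak interactions [4,5]. Form factor methods for integrable chains rely on unproved properties of infinite series [6]. The recent proofs of a Gaussian limit for the six-vertex model [7] and of power-law spin correlations in the Heisenberg chain [8] reach strong coupling, but they concern zero magnetization and do not treat the fermion Green function. The nonperturbative Luttinger theorem [9] is general, but holds for Fermi and Luttinger liquids alike.

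Here we argue in the opposite direction. We take an arbitrary finite-range Hamiltonian, suppose that it has a Fermi liquid ground state, and prove that the quasiparticles then form an exactly free gas at low energy. This gives lower bounds on the structure factor, the compressibility and the Drude weight. In Luttinger liquid notation they read $K\ge1$: *a one-dimensional Fermi liquid cannot be repulsive*. The proof uses no small parameter, integrability or conformal invariance. To my knowledge, no such constraint has been proved before.

One of the bounds involves only the ground state energy. We use it to exclude a Fermi liquid for spinless fermions with nearest-neighbor repulsion $0<V\le2t$ at every density. Given the Lieb–Wu energy, we also exclude it in the Hubbard model for every $U>0$ up to quarter filling. The method does not give the values of the exponents.

## II. Fermi liquids in one dimension

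### A. Basic hypothesis

Consider fermions $c_{xs}$ on an infinite chain, where the spin index $s$ takes finitely many values. The Hamiltonian $H$ is the sum of the translates of one finite-range term that conserves each particle number $N_s$. It includes the term $-\mu N$. We write $e(n)$ for the lowest energy per site at density $n$, without this term.

By a ground state we mean a translation-invariant state that minimizes the energy per site of $H$ and is represented by a vector $\Omega$ with $H\ge0$ and $H\Omega=0$. For a real function $\vartheta\in C_c^\infty$, not identically zero, define

$$\rho_L=\sum_x\vartheta(x/L)\,(n_x-n). \tag{2.1}$$

We call the ground state *normal* if it has two properties.

1. It is invariant under the phase rotations generated by the $N_s$, and connected correlations of local operators tend to zero with distance.
2. For every $\vartheta$, $\|\rho_L\Omega\|$ is bounded in $L$. This holds if the structure factor obeys $S(q)\le C|q|$, as it does in Landau's theory.

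For each spin, the spectral measure $A_k$ is defined by

$$\sum_xe^{-ikx}\langle\{c_x(t),c_0^\dagger\}\rangle=\int e^{-i\varepsilon t}A_k(d\varepsilon). \tag{2.2}$$

We will use the Lieb–Robinson bound [10] in the following form. There are constants $C,v_0$ such that $c_x(t)$ lies within $Ce^{v_0|t|-r}$, in norm, of the same operator evolved with the Hamiltonian restricted to $[x-r,x+r]$. The sum in (2.2) therefore converges absolutely, and $A_k$ is a probability measure that is weakly continuous in $k$.

For $B=\sum_x\int dt\,\overline{G(x,t)}\,c_x(t)$ one has

$$\|B\Omega\|^2+\|B^\dagger\Omega\|^2=\int\frac{dk}{2\pi}\int A_k(d\varepsilon)\,|\hat G(k,\varepsilon)|^2, \tag{2.3}$$

where the Fourier transform is taken with $e^{-ikx+i\varepsilon t}$. The first term alone has the same form with a measure $A_k^-$. Since $H\ge0$, this measure is supported on $\varepsilon\le0$ and agrees with $A_k$ on $\varepsilon<0$. Its total mass is the momentum distribution $n(k)$.

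Let $\alpha=(s,k_\alpha)$ be such that $Z_\alpha=A_{k_\alpha}(\{0\})>0$. We call $\alpha$ a *Fermi point* if $n(k)$ has one-sided limits at $k_\alpha$ that differ by $Z_\alpha$. This is Migdal's relation [11]. We say that $\alpha$ carries a *quasiparticle pole* if, for some $v_\alpha\ne0$ and every $\eta>0$,

$$\lim_{p\to0}A_{k_\alpha+p}\big(\{|\varepsilon-v_\alpha p|\le\eta|p|\}\big)=Z_\alpha. \tag{2.4}$$

This is Landau's hypothesis: the weight at the Fermi level belongs to a peak whose width is small compared with its energy.

Weak continuity gives

$$\lim_{\delta\to0}\limsup_{p\to0}A_{k_\alpha+p}([-\delta,\delta])\le Z_\alpha. \tag{2.5}$$

For almost every $\delta$, it also makes the weight below $-\delta$ continuous at $k_\alpha$. Only the peak crosses $\varepsilon=0$, so every pole is a Fermi point. A *Fermi liquid* is a normal ground state with poles at $\pm k_F$ for each spin.

### B. Three inequalities

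Let $\Pi_\delta$ be the projection on $H\le\delta$. We define

$$\kappa=\liminf_{L\to\infty}\frac{4\pi\|\rho_L\Omega\|^2}{\int|q||\hat\vartheta(q)|^2dq/2\pi},\qquad D=\lim_{\delta\downarrow0}\liminf_{L\to\infty}\frac{2L\langle\rho_LH\Pi_\delta\rho_L\rangle}{\int\vartheta'^2dx},$$

$$\frac1\chi=\liminf_{\delta\downarrow0}\frac{2[e(n+\delta)-e(n)-\mu\delta]}{\delta^2}. \tag{2.6}$$

Thus $\kappa$ is the slope in $S(q)\simeq\kappa|q|/4\pi$, and $D$ is the Drude weight of the infinite chain. The compressibility $\chi$ equals $1/e''(n)$ wherever $e''$ exists. Our main result is the following.

*In a normal ground state with at least $N_F$ Fermi points, counted with spin,*

$$\kappa\ge N_F. \tag{2.7}$$

*If these points carry quasiparticle poles, then also*

$$D\ge\sum_\alpha\frac{|v_\alpha|}{2\pi},\qquad \chi\ge\sum_\alpha\frac1{2\pi|v_\alpha|}. \tag{2.8}$$

The bounds hold for every $\vartheta$, and all three are equalities for free fermions. The last one says that the Landau parameter $F_0^s$ cannot be positive.

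For nearest-neighbor hopping and density–density interactions, let $-\tau$ be the kinetic energy per site. The double commutator gives $2L\langle\rho_LH\rho_L\rangle\to\tau\int\vartheta'^2$, so $D\le\tau$. The Schwarz inequality then eliminates the velocities from (2.8):

$$\chi\tau\ \ge\ \chi D\ \ge\ (N_F/2\pi)^2. \tag{2.9}$$

A Luttinger liquid has $\kappa=N_FK$ and $\chi D=(N_FK/2\pi)^2$. Here $N_F=2$ without spin, while $N_F=4$ and $K=K_\rho$ with spin. Both (2.7) and (2.9) then read $K\ge1$.

## III. The quasiparticle gas

In this section we construct quasiparticle operators and show that they are free. The relativistic analogues are the Jost–Schroer theorem and the decoupling of dimension-$\frac12$ fermions in conformal field theory [12]. Time averaging of local operators is borrowed from scattering theory and hydrodynamic projections [13], and the limiting procedure from fluctuation and scaling algebras [14].

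### A. Anticommutation relations

Fix a smooth $w\ge0$, supported in $[-1,1]$, with $\int w=1$. For $f\in C_c^\infty$ put

$$\psi^\alpha_x=Z_\alpha^{-1/2}e^{-ik_\alpha x}\!\int w(t)\,c_{xs}(Tt)\,dt,\qquad \Psi^\alpha_L(f)=L^{-1/2}\sum_x\overline{f(x/L)}\,\psi^\alpha_x. \tag{3.1}$$

The canonical anticommutation relations give $\|\Psi_L^\alpha(f)\|^2\le(Z_\alpha L)^{-1}\sum_x|f(x/L)|^2$, uniformly in $T$.

At fixed $T$ the operators $\psi_x^\alpha$ are exponentially localized. Consequently, in norm,

$$\{\Psi^\alpha_L(f),\Psi^\beta_L(g)^\dagger\}=\frac1L\sum_x(\bar fg)(x/L)\,e^{-i(k_\alpha-k_\beta)x}O_x+O(L^{-1}), \tag{3.2}$$

where $O_x$ is the translate of $O=\sum_y\{\psi_0^\alpha,\psi_y^{\beta\dagger}\}$. Connected correlations decay, so on $\Omega$ we may replace $O_x$ by $\langle O\rangle$ as $L\to\infty$. There are three cases.

1. For different spins, $\langle O\rangle=0$ by phase invariance.
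2. For $k_\alpha\neq k_\beta$, the oscillating sum tends to zero.
3. For $\alpha=\beta$, $\langle O\rangle=Z_\alpha^{-1}\int|\hat w(T\varepsilon)|^2A_{k_\alpha}(d\varepsilon)$, which tends to 1 as $T\to\infty$.

The anticommutator of two annihilation operators is treated as in the first case.

Localization also gives two norm estimates. The commutator of any of these anticommutators with a third field is $O(L^{-1/2})$, because it is $L^{-3/2}$ times a sum of total norm $O(L)$. Further, since $[N,\psi_x]=-\psi_x$ and $\vartheta(x/L)$ varies by $O(1/L)$ per site,

$$[\rho_L,\Psi_L^\alpha(f)]=-\Psi^\alpha_L(\vartheta f)+O(L^{-1/2}). \tag{3.3}$$

### B. The Fermi sea

The norm $\|\Psi_L^\alpha(f)\Omega\|^2$ is an average of $n_T(k)/Z_\alpha$ near $k_\alpha$, where $n_T(k)=\int|\hat w(T\varepsilon)|^2A_k^-(d\varepsilon)$. The difference

$$n(k)-n_T(k)=\int_{\varepsilon<0}\big(1-|\hat w(T\varepsilon)|^2\big)A_k(d\varepsilon)$$

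is continuous in $k$. Hence $n_T$ also jumps by $Z_\alpha$. Its one-sided limits lie between 0 and $\int|\hat w(T\varepsilon)|^2A_{k_\alpha}(d\varepsilon)$, so they tend to $0$ and $Z_\alpha$ as $T\to\infty$.

Let $P_-$ project $L^2(\mathbb R)$ on the half-line of momenta on the occupied side, and let $P_+=1-P_-$. We have shown that

$$\lim_{T\to\infty}\lim_{L\to\infty}\|\Psi^\alpha_L(f)\Omega\|=\|P_-f\|. \tag{3.4}$$

Now let $T=T(L)\to\infty$ so slowly that $T/L\to0$ and all the above limits persist. A diagonal argument achieves this for a countable dense set of test functions, and the uniform norm bound extends it to all of them.

Limits in $L$ are henceforth taken along an arbitrary free ultrafilter, so that every bounded numerical sequence converges. A bound valid for every ultrafilter is a bound on the ordinary lower or upper limit. Bounded sequences of vectors, modulo those whose norm tends to zero, form a Hilbert space on which bounded sequences of operators act. The sequence (3.1) defines an operator $\Psi^\alpha(f)$, which extends by continuity to $f\in L^2$.

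Let $\mathcal F$ be the closed subspace generated from $\Omega$ by these fields and their adjoints. The anticommutators commute with the fields and act as numbers on $\Omega$. They are therefore numbers on all of $\mathcal F$:

$$\{\Psi^\alpha(f),\Psi^\beta(g)^\dagger\}=\delta_{\alpha\beta}\langle f,g\rangle,\qquad\{\Psi^\alpha(f),\Psi^\beta(g)\}=0. \tag{3.5}$$

By (3.4) and (3.5), $\Psi^\alpha(P_+f)\Omega=\Psi^\alpha(P_-f)^\dagger\Omega=0$. Thus $\mathcal F$ is the Fock space of $N_F$ chiral fermions, and $\Omega$ is their filled Fermi sea.

### C. Time evolution

We now assume (2.4) and drop the index $\alpha$. To control energies of order $1/L$, we average over times of order $L$. For $F\in C_c^\infty(\mathbb R^2)$ let

$$\Psi_L[F]=(ZL)^{-1/2}\sum_x\int dt\,\overline{F(x/L,t)}\,e^{-ik_\alpha x}c_x(Lt),\qquad F_v(x)=\int F(x+vt,t)\,dt. \tag{3.6}$$

We claim that, in the limit,

$$\Psi[F]=\Psi(F_v),\qquad\Psi[F]^\dagger=\Psi(F_v)^\dagger\qquad\text{on }\mathcal F. \tag{3.7}$$

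Let $B=\Psi[F]-\Psi(F_v)$. The proof has three steps.

1. *$B$ and $B^\dagger$ annihilate $\Omega$.* By (2.3), $\|B\Omega\|^2+\|B^\dagger\Omega\|^2$ is the limit of
$$\frac1Z\int\frac{dp}{2\pi}\int A_{k_\alpha+p/L}(d\varepsilon)\,\big|\hat F(p,L\varepsilon)-\hat F(p,vp)\,\hat w(T\varepsilon)\big|^2 .$$
Fix $p\neq0$. On the peak (2.4), $L\varepsilon\to vp$ and $T\varepsilon\to0$, so the integrand tends to zero. By (2.5), the remaining weight in $[-\delta,\delta]$ is arbitrarily small for small $\delta$. Outside this interval both terms tend to zero uniformly. The rapid decay of $\hat F$ allows dominated convergence in $p$.

2. *$B$ is local.* By the Lieb–Robinson bound there is a bounded interval $I$ such that $B_L$ is supported in $LI$, up to a vanishing norm error. Similarly, since $T/L\to0$, $\Psi_L(g)$ is supported within $o(L)$ of $L\,\mathrm{supp}\,g$. Hence $B$ and $B^\dagger$ anticommute with all fields whose test functions are supported outside $\bar I$. By the first step, they annihilate every vector that these fields create from $\Omega$.

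3. *These vectors are dense in $\mathcal F$.* This is the Reeh–Schlieder property [12]. If $h\in P_\pm L^2$ is orthogonal to all such test functions, then $h$ is supported in $\bar I$. Its Fourier transform is entire and vanishes on a half-line, so $h=0$. The projections $P_\pm g$ of the allowed test functions are therefore dense in the particle and hole spaces. Normal-ordered products then span a dense subspace of $\mathcal F$.

Since $B$ is bounded, (3.7) follows.

Let $H_0$ be the free Hamiltonian on $\mathcal F$, with energies $|v_\alpha p|$ for particles and holes. Integration by parts gives $L[H,\Psi_L[F]]=i\Psi_L[\partial_tF]$, and one has $(\partial_tF)_v=-vF_v'$. The commutator is therefore bounded in norm, and

$$L[H,\Psi_L[F]]\ \longrightarrow\ [H_0,\Psi(F_v)]\qquad\text{on }\mathcal F. \tag{3.8}$$

Although (2.4) concerns a single particle, it forces any finite number of quasiparticles to move freely.

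## IV. Physical properties

### A. Structure factor and Drude weight

In a normal state the bounded sequence $\rho_L\Omega$ defines a vector $\Xi$. For $B=\Psi(h)^\dagger\Psi(g)$, with both fields at the same Fermi point, (3.3) gives

$$\langle B^\dagger\Omega,\Xi\rangle-\langle\Xi,B\Omega\rangle=\langle\Psi(h)^\dagger\Psi(\vartheta g)\rangle-\langle\Psi(\vartheta h)^\dagger\Psi(g)\rangle. \tag{4.1}$$

This extends by continuity to $g,h\in L^2$. For $g=P_+g$ and $h=P_-h$ it becomes

$$\langle\Psi(g)^\dagger\Psi(h)\Omega,\Xi\rangle=\langle g,\vartheta h\rangle .$$

Thus the component $\Xi_\alpha$ of $\Xi$ with one particle–hole pair at $\alpha$ has wavefunction $\hat\vartheta(p-p')$, whatever the value of $Z_\alpha$. Consequently

$$\|\Xi_\alpha\|^2=\int_0^\infty\frac{q\,dq}{4\pi^2}|\hat\vartheta(q)|^2,\qquad\langle\Xi_\alpha,H_0\Xi_\alpha\rangle=\frac{|v_\alpha|}{4\pi}\int\vartheta'^2dx, \tag{4.2}$$

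where the second formula refers to the case of a pole. The $\Xi_\alpha$ are mutually orthogonal, so Bessel's inequality proves (2.7).

For the Drude weight, let $\Phi_L$ be a finite sum of vectors $\Psi^\alpha_L[F]^\dagger\Psi^\alpha_L[G]\Omega$. By (3.8), $LH\Phi_L\to H_0\Phi$. The vectors $(LH)^2\Phi_L$ are bounded, so $(1-\Pi_\delta)LH\Phi_L\to0$. The Schwarz inequality for the positive operator $LH\Pi_\delta$ then gives

$$\Big|\Big\langle H_0\Phi,\sum_\alpha\Xi_\alpha\Big\rangle\Big|^2\le\langle\Phi,H_0\Phi\rangle\,\lim_L L\langle\rho_LH\Pi_\delta\rho_L\rangle. \tag{4.3}$$

The pair components of the vectors $\Phi$ approximate $\sum_\alpha\Xi_\alpha$ in the energy norm. The last factor in (4.3) is therefore at least $\sum_\alpha\langle\Xi_\alpha,H_0\Xi_\alpha\rangle$. With (4.2), this is the first inequality of (2.8).

### B. Compressibility

The compressibility refers to a finite density of added particles. We first add a large but fixed number of them inside one block, and then repeat the block periodically.

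Fix $\eta>0$ and a real smooth $\varphi$, supported in $[0,1+\eta]$, with $\sum_{l\in\mathbb Z}\varphi(x+l)^2=1$. At the point $\alpha$ take the orthonormal functions

$$f_j(x)=\varphi(x)\,e^{2\pi ijx\,\mathrm{sgn}\,v_\alpha},\qquad j=1,\dots,m_\alpha,$$

with $m_\alpha$ even. The numbers $\epsilon_j=\|P_-f_j\|$ decay faster than any power of $j$. The operators $\Gamma_j=\Psi(f_j)+\Psi(f_j)^\dagger$ anticommute and square to one. Let $W$ be their product over all $j$ and $\alpha$.

Let $X$ be either $H_0$ or the charge operator on $\mathcal F$. Then $\{\Gamma_i,[X,\Gamma_j]\}=2a_{ij}$ is a number, and

$$W^\dagger[X,W]=\sum_j\Gamma_j[X,\Gamma_j]-2\sum_{i>j}a_{ij}\Gamma_j\Gamma_i. \tag{4.4}$$

Different Fermi points are not coupled. At one Fermi point, $|a_{ij}|\le C(i+j)$ and $|\langle\Gamma_j\Gamma_i\rangle|\le2\epsilon_i\epsilon_j$ for $i\ne j$. The second sum thus has expectation $O(1)$.

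A term of the first sum has expectation $2\pi|v_\alpha|j+O(1)$ for the energy, and $1-2\epsilon_j^2$ for the charge. With $m=\sum_\alpha m_\alpha$, the energy and charge added by $W$ are

$$\mathcal E=\pi\sum_\alpha|v_\alpha|m_\alpha^2+O(m),\qquad\mathcal N=m+O(1). \tag{4.5}$$

To return to the lattice, take $F_j(x,t)=f_j(x-v_\alpha t)\,w(t/\eta)/\eta$, so that $(F_j)_v=f_j$. Put $\Gamma_{j,L}=\Psi_L[F_j]+\Psi_L[F_j]^\dagger$, and truncate the time evolution in it at the distance $r=(v_0+1)\eta L$. This changes $\Gamma_{j,L}$ and its commutator with $H$ by exponentially small amounts, as one sees by summing the Lieb–Robinson bound over successive radii. Then

$$W_L=\prod_{\alpha,\,i}\exp\Big(\frac\pi4[\Gamma_{2i-1,L},\Gamma_{2i,L}]\Big) \tag{4.6}$$

is an even unitary operator. It is supported in an interval of length $(1+C\eta)L$, with $C$ independent of $m$.

Since $e^{\pi\Gamma_1\Gamma_2/2}=\Gamma_1\Gamma_2$, the limit of $W_L$ on $\mathcal F$ is $W$. Applying (3.8) term by term in the exponential series gives

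$$L\langle W_L^\dagger[H,W_L]\rangle\to\mathcal E,\qquad\langle W_L^\dagger[N,W_L]\rangle\to\mathcal N .$$

Now apply translates of $W_L$ with period $M=(1+C\eta)L+O(1)$, leaving gaps larger than the range of $H$. The translates commute, and their effects on energy and charge add. After averaging over translations, we obtain a state of density $n+\delta$ with $\delta=(\mathcal N+o(1))/M$. The variational principle gives

$$e(n+\delta)-e(n)-\mu\delta\le\frac{\mathcal E+o(1)}{LM}.$$

Hence $1/\chi\le2(1+C\eta)\,\mathcal E/\mathcal N^2$. Let the $m_\alpha$ tend to infinity in proportion to $1/|v_\alpha|$, and then let $\eta\to0$. This proves the second inequality of (2.8).

## V. Exactly solvable models

We now show that (2.9) is violated in the two lattice models discussed in [1]. The only input from the Bethe ansatz is the ground state energy.

### A. Dressed functions

For an even kernel $\mathcal K$, define the dressing of a function $g$ by

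$$g^d(x)=g(x)+\int_{-b}^b\mathcal K(x-y)\,g^d(y)\,dy. \tag{5.1}$$

We write $\xi=1^d(b)$ and $[g]=g^d(b)/\xi$. The form $(g,h)=\int_{-b}^bg\,h^d$ is symmetric.

Applying $\partial_x+\partial_b$ to (5.1) and integrating by parts gives

$$\frac{d}{db}\,g^d(b)=(g')^d(b)+a\,g^d(-b),\qquad a=2\xi\,[\mathcal K(\cdot+b)].$$

Applying $\partial_b$ alone gives $\partial_b(g,h)=\sum_\pm g^d(\pm b)h^d(\pm b)$. For even $g,h$ and odd $o$ it follows that

$$\partial_b\xi=a\xi,\qquad\partial_b[g]=[g'],\qquad\partial_b(\xi^2[o])=\xi^2[o'],\qquad\partial_b(g,h)=2\xi^2[g][h]. \tag{5.2}$$

Identities of this type are well known [15].

We call a function *bell-shaped* if it is nonnegative, even and nonincreasing in $|x|$. Convolution and restriction to $[-b,b]$ preserve this property.

### B. Spinless fermions and the Heisenberg chain

Take hopping $t=1/2$ and nearest-neighbor repulsion $V=\cos\gamma$, with $0<\gamma<\pi/2$. The isotropic point $V=1$ is covered by rescaling $\lambda\to\gamma\lambda$ and setting $\gamma=0$ throughout. By particle–hole symmetry we may assume $0<n\le1/2$.

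Define the odd function $k(\lambda)$ and the kernel by

$$k'=\frac{\sin\gamma}{\cosh\lambda-\cos\gamma}=\frac{\cos\gamma+\cos k}{\sin\gamma},\qquad\mathcal K(\lambda)=-\frac1{2\pi}\frac{\sin2\gamma}{\cosh\lambda-\cos2\gamma}.$$

It has been proved [16,17] that

$$n=\frac{(1,k')}{2\pi},\qquad e=Vn-\frac{\sin\gamma}{2\pi}(k',k'). \tag{5.3}$$

From (5.2) one finds $\mu=V-\sin\gamma\,[k']$ and

$$e''=\frac{\pi u}K,\qquad K=\xi^2,\qquad u=-\sin\gamma\,\frac{[k'']}{[k']}=\frac{[k'\sin k]}{[k']}. \tag{5.4}$$

The free Fermi sea minimizes the kinetic energy, so $\tau\le\sin(\pi n)/\pi$. It therefore suffices to prove $u>K\sin\pi n$.

Following [16], we pass to the complement of $[-b,b]$. Define the convolution operator $R$ by $1-R=(1-\mathcal K)^{-1}$ on the whole line. Its Fourier transform is

$$\hat R(\omega)=\frac{\sinh(\pi-2\gamma)\omega}{\sinh(\pi-\gamma)\omega}\cdot\frac1{2\cosh\gamma\omega}.$$

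Each factor is the transform of a bell-shaped function, so $R$ is bell-shaped. Its integral is $1-\xi_0$, with $\xi_0=\pi/(2\pi-2\gamma)$.

Equation (5.1) becomes $g^d=g_\infty+R*(1_{|\lambda|>b}\,g^d)$, where $g_\infty=(1-R)g$. Iteration gives

$$g^d(b)=g_\infty(b)+\int_{|\lambda|>b}\ell(\lambda)\,g_\infty(\lambda)\,d\lambda. \tag{5.5}$$

Here $\ell(\lambda)\ge\ell(-\lambda)\ge0$ for $\lambda>b$, because $R(\lambda-\lambda')\ge R(\lambda+\lambda')$ for $\lambda,\lambda'>0$.

One has $1_\infty=\xi_0$ and $k'_\infty=s/\cosh s\lambda$, with $s=\pi/2\gamma$. In particular $1^d\ge\xi_0$ and $(k')^d>0$. Since $\mathcal K<0$, it follows that $\xi<1$ and $\pi n\le k(b)$. There are two cases.

1. Suppose $k(b)\le\pi/2$. A nonnegative $g$ supported inside $(-b,b)$ has $g_\infty\le0$ outside, and hence $g^d(b)\le0$. So in general $g^d(b)=g(b)-\int_{-b}^b\nu g$, with a weight $\nu\ge0$. The last expression in (5.4) then gives $u\ge\sin k(b)\ge\sin\pi n>K\sin\pi n$.

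2. Suppose $k(b)\ge\pi/2$, that is $\tanh b\ge\sin\gamma$. This implies $b\ge\gamma$. By (5.5),
$$(-k'')^d(b)\ge\frac{s^2\tanh sb}{\cosh sb},\qquad(k')^d(b)\le\frac{s}{\cosh sb}\,\frac\xi{\xi_0}.$$
Thus $u/K\ge s\xi_0\sin\gamma\,\tanh(sb)/\xi^3$.

To finish the second case, put $y=1-2\gamma/\pi\in(0,1]$, so that $\xi_0=1/(1+y)$. The product formula for the cosine gives

$$s\xi_0\sin\gamma=\frac{\cos(\pi y/2)}{1-y^2}\ge1-\frac{y^2}4.$$

Further,

$$1-\xi\ge\xi_0\int_0^{2b}|\mathcal K|=\frac{\xi_0}\pi\arctan(\cot\gamma\tanh b)\ge\frac{\xi_0\cos\gamma}{4}\ge\frac{y}{4+4y}.$$

Finally, $\tanh sb$ is at least $\sin\gamma$ and at least $\tanh(\pi/2)>0.917$. Therefore

$$\frac uK\ge\frac{(1-y^2/4)\,\max\{1-\pi^2y^2/8,\ 0.917\}}{\big(1-y/(4+4y)\big)^3}. \tag{5.6}$$

For $y\le1/4$, the numerator is at least $1-3y/8$ and the denominator is at most $1-2y/5$. On $[1/4,1]$, the function $0.917(1-y^2/4)$ is concave and the denominator is convex. It is then enough to compare the endpoints, where $0.90>0.86$ and $0.68>0.67$. So the right side of (5.6) exceeds one. It is independent of $b$, and hence also covers half filling.

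We conclude that $\chi\tau<1/\pi^2$. *For $0<V\le2t$ and every density $0<n<1$, no ground state of the spinless chain is a Fermi liquid.*

### C. The Hubbard model

Set $t=1$ and $U>0$. We use the ground state energy of Lieb and Wu [18] as published. Unlike (5.3), it rests on the usual Bethe ansatz assumptions. It is given by $n=\int_{-Q}^Q\rho$ and $e=-2\int_{-Q}^Q\rho\cos k$, where

$$\rho(k)=\frac1{2\pi}+\cos k\int_{-Q}^Q\mathcal K(\sin k-\sin k')\,\rho(k')\,dk',\qquad\hat{\mathcal K}(\omega)=\frac{e^{-U|\omega|/4}}{2\cosh(U\omega/4)}. \tag{5.7}$$

The solution is nonnegative, and $\mathcal K$ is bell-shaped with integral $1/2$. We assume $0<n\le1/2$. Then $Q<\pi/2$, because $\rho>1/2\pi$ for $|k|<\pi/2$.

#### 1. Thermodynamic quantities

Put $y=\sin k$, $b=\sin Q$ and $h(y)=(1-y^2)^{-1/2}$. Then $n=(1,h)/2\pi$ and $e=-(h^{-1},h)/\pi$. With $K=\xi^2/2$, $C_0=[h]$ and $C_1=[yh]$, eq. (5.2) gives

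$$\mu=-2[h^{-1}],\qquad\partial_b\mu=2C_1,\qquad\chi=\frac{KC_0}{\pi C_1}.$$

Define $D_B=4KC_1/(\pi C_0)$, so that $\chi D_B=4K^2/\pi^2$. To violate (2.9) we must show

$$K^2\tau<D_B. \tag{5.8}$$

For general hopping, $h$ is replaced by $(t^2-y^2)^{-1/2}$. The relation $\tau=-\partial e/\partial t$, at fixed $n$, thus gives

$$\pi\tau=(h,h)-(h^{-1}+\mu/2,\,h^3).$$

By (5.2), $\partial_b(KC_1)=K[h^3]$, and hence $(1,h^3)=4KC_1$. Differentiating $\tau$ and $D_B$ now yields

$$\frac\pi4\partial_b\tau=KX,\qquad\frac\pi4\partial_bD_B=KY, \tag{5.9}$$

with $X=C_0^2-C_1^2$ and $Y=([h^3]C_0-[yh^3]C_1)/C_0^2$. Both $\tau$ and $D_B$ vanish at $b=0$.

Since $\mathcal K>0$, the bracket $[\,\cdot\,]$ is the average over a probability measure on $[-b,b]$. This measure has an atom of weight $1/\xi$ at $b$. The full-line series $\sum_{j\ge1}\mathcal K^{*j}$ has Fourier transform $e^{-U|\omega|/2}$, so the rest of the measure has density at most

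$$\frac{U}{2\pi\xi\,(b-y)^2}. \tag{5.10}$$

Let $y_i=\tanh\eta_i$, $i=1,2$, be two independent samples of this measure. Put $h_i=h(y_i)$ and $c=\cosh(\eta_1-\eta_2)=h_1h_2(1-y_1y_2)$. Then

$$X=\mathbb E\,c,\qquad Y=\frac{\mathbb E\,c\,(h_1^2+h_2^2)}{2C_0^2}\ge1. \tag{5.11}$$

In particular

$$\frac\pi4D_B\ge\int_0^bK\,db'=\frac{(1,1)}4\ge\frac{b\xi}2, \tag{5.12}$$

where the last step holds because $1^d$ is bell-shaped.

#### 2. Three estimates

First we bound $K$. By (5.2), $\xi$ increases with $b$. Since $2\int_0^b\xi^2=(1,1)\le4b$ for all $b>0$, one has $\xi\le\sqrt2$. Moreover $\partial_b\xi^{-1}\le-2\mathcal K(2b)$, so

$$\frac1\xi\ge\frac1{\sqrt2}+\int_{2b}^\infty\mathcal K .$$

By (5.7), $2\mathcal K$ is a Lorentzian of width $U/4$ convolved with a probability density. The convolution cannot increase the weight in $[-2b,2b]$. Hence $\int_{2b}^\infty\mathcal K\ge z/2\pi$, where $z=\arctan(U/8b)$, and

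$$K^{-2}=(\sqrt2/\xi)^4\ge1+2\sqrt2\,z/\pi. \tag{5.13}$$

Second, put $k_F=\pi n/2=\frac14\int_{-Q}^Q1^d(\sin k)\,dk$. Both $1^d(\sin k)$ and $\cos k$ decrease with $|k|$. Chebyshev's integral inequality therefore gives $(1,1)/4\ge k_F\sin Q/Q$. Also $k_F\ge Q\xi/2$. With (5.12) and the free bound $\tau\le(4/\pi)\sin k_F$, we obtain

$$\frac\tau{D_B}\le\frac{\sin k_F}{k_F}\,\frac Q{\sin Q},\qquad K\le\frac{2k_F^2}{Q^2}. \tag{5.14}$$

Third, we need a sharper estimate at weak coupling. Define

$$\phi(y)=1-(1-b^2)h^2,\qquad g(y)=\cosh(\eta_b-\eta)-1,$$

where $y=\tanh\eta$ and $b=\tanh\eta_b$. Then $0\le\phi\le b^2$, $\phi(b)=0$ and $c-1\le g(y_1)+g(y_2)$. Using $C_0^2\le[h^2]\le(1-b^2)^{-1}$ in (5.11), we find

$$X-Y\le\tfrac12\,\mathbb E\,(c-1)\big(\phi(y_1)+\phi(y_2)\big)\le[g\phi]+[g][\phi]\le b^2\Big(2-\frac1\xi\Big)[g].$$

By (5.10), with $\zeta=\eta_b-\eta$,

$$[g]\le\frac{U}{2\pi\xi(1-b^2)}\int_0^{2\eta_b}\frac{d\zeta}{1+\cosh\zeta}=\frac{Ub}{2\pi\xi(1-b^2)}.$$

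Now integrate (5.9), using the monotonicity of $\xi$, and divide by (5.12). The result is

$$\frac\tau{D_B}\le1+\frac2\pi\Big(2-\frac1\xi\Big)\Big(\ln\frac1{1-b^2}-b^2\Big)\tan z. \tag{5.15}$$

#### 3. Absence of quasiparticles

Three regimes cover all $U>0$ and $n\le1/2$. The value $b^2=5/6$ corresponds to $Q=1.1502\ldots$

1. Let $b^2\ge5/6$. By (5.14) and $k_F\le\pi/4$,
$$\frac{K^2\tau}{D_B}\le\frac{4k_F^3\sin k_F}{Q^3\sin Q}<\frac{1.371}{1.388}<1.$$

2. Let $b^2\le5/6$ and $z\ge0.3$. By (5.14), $\tau/D_B\le Q/\sin Q<1.261$. By (5.13), $K^{-2}>1.27$.

3. Let $b^2\le5/6$ and $z\le0.3$. Then $\tan z\le1.04z$, and $(2-1/\sqrt2)(\ln6-5/6)<1.24$. Equation (5.15) gives $\tau/D_B<1+2.6\,z/\pi$, which is less than $K^{-2}$ by (5.13).

This proves (5.8), that is $\chi\tau<4/\pi^2$. *Given the Lieb–Wu energy, no ground state of the Hubbard chain with $U>0$ and $0<n\le1/2$ is a Fermi liquid.* By particle–hole symmetry the same holds for $3/2\le n<2$.

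For $1/2<n<1$ the conclusion is only conditional. There $K_\rho=\xi^2/2$ still holds with $b=\sin Q$ [3], so $K_\rho<1$ by (5.13). If the Drude weight of the infinite chain has its accepted value $2u_\rho K_\rho/\pi$, then $\chi D<4/\pi^2$ and a Fermi liquid is again excluded. That identification is not proved here.

## VI. Conclusion and outlook

In one dimension, locality turns a quasiparticle pole into an exactly free Fermi gas. Charge conservation then fixes the contribution of this gas to the density fluctuations, however small $Z$ may be. Any other low-energy excitations can only add to it. Whenever repulsion brings $\chi\tau$ below its free value, Landau's picture must therefore fail. The argument does not extend to $d>1$, where $\|\rho_L\Omega\|^2$ grows like $L^{d-1}$ and the step (4.1) is unavailable.

The result excludes the Fermi liquid as defined in Sec. II, and does not by itself establish Luttinger liquid behavior. A jump of $n(k)$ smaller than the zero-energy weight $Z$ is not covered. Nor is a pole in a state whose density fluctuations are anomalously large. Attractive interactions require further input, since the inequalities cannot be reversed: adding a decoupled chain increases $\kappa$, $D$ and $\chi$ without affecting the poles. The main open problem is a quantitative version that bounds the anomalous exponent from below in terms of $\chi$ and $D$.
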